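# A short proof that 3-arrangements are *m*-free for *m* ≥ *n* − 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakashima proved that a central arrangement of $n$ planes in a 3-dimensional space is $m$-free for every $m\ge n-2$, and computed its $m$-exponents. We give a short, self-contained proof. We write down a basis made of Taylor coefficients, verify it by Lagrange interpolation on one projective line at a time, and read off the exponents.

## 1. The theorem and its history

Let $\mathbb K$ be a field of characteristic zero and let $S=\mathbb K[x_1,x_2,x_3]$. Write $S_d$ for the forms of degree $d$, with $S_d=0$ for $d<0$. Let $\mathcal A=\{H_1,\dots,H_n\}$ be a set of distinct planes $H_i=\ker\alpha_i$ in $\mathbb K^3$, and put $Q=\alpha_1\cdots\alpha_n$. For $m\ge0$, define the $S$-module
$$
D^{(m)}(\mathcal A)=\Big\{\theta=\sum_{|a|=m}c_a\partial^a \;:\; c_a\in S,\ \ \theta(QS)\subseteq QS\Big\}.
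$$
An operator has *degree* $e$ if all its coefficients lie in $S_e$. The arrangement is *$m$-free* if $D^{(m)}(\mathcal A)$ is free. Its *$m$-exponents* are then the degrees of a homogeneous basis.

We view the $H_i$ as lines in $\mathbb P^2$. For each point $p\in\mathbb P^2$ we fix a representing vector, also written $p$. Let $n_p$ be the number of lines of $\mathcal A$ through $p$, and let $L=\{p:n_p\ge2\}$.

**Theorem 1** (Nakashima [N, Theorem 4.3]). *If $m\ge n-2$, then $\mathcal A$ is $m$-free. Its $m$-exponents are:*

- *$n-n_p+r$, once for each pair $(p,r)$ with $p\in L$ and $0\le r\le n_p-2$;*
- *$n-1$, with multiplicity $(m+2)n-\binom{n+1}2-\sum_{p\in L}(n_p-1)$;*
- *$n$, with multiplicity $\binom{m+2-n}2$.*

**Previous work.** Holm [H1, H2] introduced $m$-freeness. He proved that 2-arrangements are $m$-free for all $m$, and asked whether every arrangement is $m$-free for large $m$. Abe and Nakashima [AN] showed that this fails in dimension at least four. Theorem 1 gives a positive answer in dimension three. Its bound is sharp: for $m\ge1$, a generic arrangement of $n\ge4$ planes is $m$-free exactly when $m\ge n-2$ [H1, NOS]. The "higher order freeness" in Abe's recent paper [A] concerns polyvector fields and is a different notion.

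The only earlier proof of Theorem 1 that I know is the one in [N]. It enlarges $\mathcal A$ to $m+2$ planes, changes coordinates at each intersection point, and constructs a pair of bases for $S_m$ and its dual. It then inserts Holm's bases for 2-arrangements, computes a sum of degrees, and applies the Saito–Holm freeness criterion. Nonessential arrangements are handled by the product theorem of [AN]. The exponents require a further argument with a generic enlargement.

**What is new.** We give a single formula for a basis (Theorem 3) and prove directly that every operator has a unique expansion in it. The proof does not use the Saito–Holm criterion, the theorem on 2-arrangements, the product theorem, or an enlarged arrangement. It treats essential and nonessential arrangements together. Apart from Lagrange interpolation on a line, it needs only Holm's reformulation of the definition, which we reprove in §2.

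The proof of Theorem 1 occupies §§2–3. An independent appendix recovers the direct sum decomposition that [N] uses as its key intermediate step. We do not revisit the separate computations in [N, §5] for two Weyl arrangements in orders $m<n-2$.

**Sources of ideas.** Placing $m+1,m,m-1,\dots$ nodes on successive lines is the interpolation scheme of Berzolari [B] and Radon [R]. Using derivatives at repeated nodes to get a triangular system is an idea of Gasca and Maeztu [GM]. The operators in (2) below with $r=0$ already occur in [N], as do related operators built from local Euler derivations.

## 2. Operators as linear maps

The coefficients of $\theta=\sum_{|a|=m}c_a\partial^a$ are $c_a=\theta(x^a)/a!$. So such operators are the same thing as $\mathbb K$-linear maps $S_m\to S$, and those of degree $e$ are the maps $S_m\to S_e$. The following lemma holds in any number of variables.

**Lemma 2** (Holm; see [AN, Corollary 2.5]). *For such an operator $\theta$, the following are equivalent:*

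- *(a) $\theta(QS)\subseteq QS$;*
- *(b) for each $i$, $\alpha_i$ divides all coefficients of $[\theta,\alpha_i]=\theta\alpha_i-\alpha_i\theta$;*
- *(c) for each $i$, $\theta(\alpha_iS_{m-1})\subseteq\alpha_iS$.*

*Proof.* The case $m=0$ is trivial. For $m\ge1$, the operator $\psi=[\theta,\alpha_i]$ involves only derivatives of order $m-1$, and
$$\theta(\alpha_if)\equiv\psi(f)\pmod{\alpha_i}\qquad(f\in S).$$
Hence (b) and (c) are equivalent. Also, (b) gives $\theta(\alpha_iS)\subseteq\alpha_iS$ for all $i$. This implies (a), since the $\alpha_i$ are pairwise coprime.

Assume (a), and put $R=Q/\alpha_i$. The differential operator $f\mapsto\psi(Rf)$ takes values in $\alpha_iS$. Applying it to monomials in order of increasing degree shows that $\alpha_i$ divides all its coefficients. Its coefficients of order $m-1$ are $R$ times those of $\psi$, and $\alpha_i\nmid R$. This gives (b). ∎

From now on we therefore identify $D^{(m)}(\mathcal A)$ with
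$$
D=\{\theta\in\operatorname{Hom}_{\mathbb K}(S_m,S)\;:\;\alpha_i\mid f\ \Rightarrow\ \alpha_i\mid\theta(f)\ \text{ for all } i\text{ and all } f\in S_m\}.\tag{1}
$$

## 3. The basis

Assume $m\ge n-2$. For $1\le j\le n$, choose a set $Z_j$ of exactly $m+2-j$ points of $H_j$ as follows. Take the points $H_j\cap H_k$ with $k>j$. There are at most $n-j\le m+2-j$ of them. Fill up the set with *extra points*, which lie on $H_j$ and on no other line of $\mathcal A$.

For a point $p$, put $P_p=\prod_{i:\,p\notin H_i}\alpha_i$. For $p\in Z_j$, define $\theta_{j,p}:S_m\to S$ by
$$
\theta_{j,p}(f)=P_p\cdot[t^r]\,f(p+tx),\qquad r=\#\{i<j:p\in H_i\}.\tag{2}
$$
Here $x=(x_1,x_2,x_3)$, and $[t^r]$ denotes the coefficient of $t^r$. This operator has degree $n-n_p+r$.

Finally, let $b_1,\dots,b_N$ be a basis of $QS_{m-n}$, so that $N=\binom{m+2-n}2$. Choose linear functionals $\lambda_1,\dots,\lambda_N:S_m\to\mathbb K$ with $\lambda_s(b_{s'})=\delta_{ss'}$.

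**Theorem 3.** *The operators $\theta_{j,p}$ $(1\le j\le n,\ p\in Z_j)$ and $Q\lambda_1,\dots,Q\lambda_N$ form an $S$-basis of $D$.*

*Proof.* **Step 1: the operators lie in $D$.** This is clear for $Q\lambda_s$. For $\theta_{j,p}$, suppose that $\alpha_i\mid f$. If $p\notin H_i$, then $\alpha_i\mid P_p$. If $p\in H_i$, then $\alpha_i(p+tx)=t\alpha_i(x)$, so $\alpha_i$ divides every $t$-coefficient of $f(p+tx)$. In both cases $\alpha_i\mid\theta_{j,p}(f)$.

**Step 2: they are triangular.** Put $Q_j=\alpha_1\cdots\alpha_j$, with $Q_0=1$, and define
$$
D_j=\{\theta\in D:\theta(Q_jS_{m-j})=0\},\qquad\text{so that}\qquad 0=D_0\subseteq D_1\subseteq\dots\subseteq D_n\subseteq D .
$$
Let $p\in Z_j$. The lowest term in $t$ of
$$Q_{j-1}(p+tx)=\prod_{i<j}\big(\alpha_i(p)+t\alpha_i(x)\big)$$
is $c\,t^r\prod_{i<j,\ p\in H_i}\alpha_i$, where $c$ is a nonzero constant. Hence, for all $g\in S_{m+1-j}$,
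$$
\theta_{j,p}(Q_{j-1}g)=g(p)\,w_{j,p},\qquad\text{where}\quad w_{j,p}=c\,Q_{j-1}\prod_{k>j,\ p\notin H_k}\alpha_k .\tag{3}
$$
Since $\alpha_j(p)=0$, this shows that $\theta_{j,p}\in D_j$.

**Step 3: one line at a time.** We claim that
$$
D_j=D_{j-1}\oplus\bigoplus_{p\in Z_j}S\,\theta_{j,p}.\tag{4}
$$
Put $d=m+1-j$, so that $|Z_j|=d+1$. Lagrange interpolation on the line $H_j$ gives forms $g_p\in S_d$ with $g_p(q)=\delta_{pq}$ for $p,q\in Z_j$. These forms span $S_d$ modulo $\alpha_jS_{d-1}$. Thus an element of $D_j$ lies in $D_{j-1}$ exactly when it kills every $Q_{j-1}g_p$.

Let $\theta\in D_j$ and $h_p\in S$. By (3),
$$
\theta-\sum_{p\in Z_j}h_p\theta_{j,p}\in D_{j-1}\iff \theta(Q_{j-1}g_p)=h_p\,w_{j,p}\ \text{ for all }p\in Z_j .
$$
There is at most one such family $(h_p)$. It exists provided that $w_{j,p}$ divides $\theta(Q_{j-1}g_p)$ for each $p$. The linear factors of $w_{j,p}$ are pairwise coprime, so we check them one at a time.

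- If $i<j$, then $\alpha_i\mid Q_{j-1}$, so $\alpha_i\mid\theta(Q_{j-1}g_p)$ by (1).
- If $k>j$ and $p\notin H_k$, then $H_j\cap H_k$ is a point of $Z_j$ other than $p$. The form $g_p$ vanishes there, so $g_p=\alpha_ju+\alpha_kv$ with $u,v\in S_{d-1}$. Since $\theta$ kills $Q_ju$, condition (1) gives
$$\theta(Q_{j-1}g_p)=\theta(\alpha_kQ_{j-1}v)\in\alpha_kS.$$

This proves (4).

**Step 4: the multiples of $Q$.** Let $\theta\in D$. Then $\theta-\sum_sh_sQ\lambda_s$ lies in $D_n$ exactly when $\theta(b_s)=h_sQ$ for all $s$. By (1), $Q$ divides each $\theta(b_s)$, so there is exactly one such family $(h_s)$. Hence
$$D=D_n\oplus\bigoplus_{s=1}^N S\,Q\lambda_s .$$
Together with (4) and $D_0=0$, this proves the theorem. ∎

**Proof of Theorem 1.** It remains to list the degrees of the basis.

A point $p\in L$ belongs to $Z_j$ for each line $H_j$ through $p$ except the last one. The corresponding values of $r$ are $0,1,\dots,n_p-2$, and the degrees are $n-n_p+r$.

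An extra point has $n_p=1$ and $r=0$, so it gives degree $n-1$. The number of extra points is
$$
\sum_{j=1}^n(m+2-j)-\sum_{p\in L}(n_p-1)=(m+2)n-\binom{n+1}2-\sum_{p\in L}(n_p-1).
$$

The $\binom{m+2-n}2$ operators $Q\lambda_s$ have degree $n$. ∎

**The basis in differential notation.** Put $\partial_p=p_1\partial_1+p_2\partial_2+p_3\partial_3$. Taylor's formula turns (2) into
$$
\theta_{j,p}=\frac{P_p}{(m-r)!}\sum_{|a|=r}\frac{x^a}{a!}\,\partial^a\,\partial_p^{\,m-r}.
$$

**Example.** Take $(\alpha_1,\dots,\alpha_4)=(x,\ y,\ x-y,\ z)$ and $m=2$. One extra point is needed, on $H_1$, and we choose $(0,1,1)$. Up to scalars, the basis is as follows.

| $j$ | $Z_j$ | operators |
|---|---|---|
| 1 | $(0,0,1),\ (0,1,0),\ (0,1,1)$ | $z\partial_z^2,\quad y(x-y)\partial_y^2,\quad yz(x-y)(\partial_y+\partial_z)^2$ |
| 2 | $(0,0,1),\ (1,0,0)$ | $z(x\partial_x+y\partial_y+z\partial_z)\partial_z,\quad x(x-y)\partial_x^2$ |
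| 3 | $(1,1,0)$ | $xy(\partial_x+\partial_y)^2$ |

The exponents are $1,2,2,2,2,3$, in agreement with [N, Example 3.10].

## Appendix. Nakashima's decomposition

Nakashima derives Theorem 1 from the decomposition below. We did not need it, but it also has a short direct proof. The splitting of $S_m$ used here is the one behind [N, Proposition 3.6]. The additional observation is that its projections preserve divisibility by each $\alpha_i$.

Let $\widetilde{\mathcal A}\supseteq\mathcal A$ be any arrangement of $m+2$ lines, and let $\widetilde L$ be its set of intersection points. For $p\in\widetilde L$, let $i_p+2$ be the number of lines of $\widetilde{\mathcal A}$ through $p$. Choose coordinates $y_1,y_2,z$ with $p=(0,0,1)$, so that $\partial_p=\partial_z$. The members of $\mathcal A$ through $p$ define a possibly empty 2-arrangement $\mathcal A_p$ in the variables $y_1,y_2$.

**Proposition 4** ([N, Theorem 3.9]).
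$$
D^{(m)}(\mathcal A)=\bigoplus_{p\in\widetilde L}\ \bigoplus_{j=0}^{i_p}S\,P_p\,D^{(j)}(\mathcal A_p)\,\partial_p^{\,m-j}.
$$

*Proof.* Let $\widetilde P_p$ be the product of the $m-i_p$ linear forms of $\widetilde{\mathcal A}$ that do not vanish at $p$. Put $U_p=\widetilde P_pS_{i_p}$, and let $J_p\subseteq S_m$ be the space of forms vanishing to order greater than $i_p$ at $p$. A nonzero form of degree $i_p$ cannot vanish to such an order, so $U_p\cap J_p=0$. Also $\dim U_p=\binom{i_p+2}2=\operatorname{codim}J_p$. Hence $S_m=U_p\oplus J_p$. Let $e_p$ be the projection onto $U_p$ along $J_p$.

If $q\in\widetilde L$ and $q\ne p$, at least $i_p+1$ lines of $\widetilde{\mathcal A}$ pass through $p$ and miss $q$. So $U_q\subseteq J_p$, and the $e_p$ are orthogonal idempotents. Counting pairs of lines shows that their ranks add up to $\binom{m+2}2=\dim S_m$. Thus $\sum_pe_p=1$.

Next, $\alpha_i\mid f$ implies $\alpha_i\mid e_pf$. This is clear if $p\notin H_i$. If $p\in H_i$, write $e_pf=\widetilde P_pg$ and restrict $\widetilde P_pg-f\in J_p$ to $H_i$. The binary form $g|_{H_i}$ has degree $i_p$ and vanishes to order greater than $i_p$ at $p$, so it is zero.

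By (1), $D$ is therefore stable under $\theta\mapsto\theta\circ e_p$, and
$$
D=\bigoplus_{p\in\widetilde L}\{\theta\in D:\theta(J_p)=0\}.
$$
An operator $\theta$ in the summand at $p$ has order at most $i_p$ in $\partial_{y_1},\partial_{y_2}$. By (1), it also satisfies $\theta(S_m)=\theta(U_p)\subseteq P_pS$. So it can be written uniquely as a finite sum
$$
\theta=P_p\sum_{j=0}^{i_p}\sum_{s\ge0}z^s\,\eta_{j,s}\,\partial_z^{\,m-j},
$$
where $\eta_{j,s}$ is an operator in $y_1,y_2$ alone, involving only derivatives of order $j$.

Conversely, any operator of this form kills $J_p$ and satisfies Lemma 2(b) for the lines missing $p$. If $p\in H_i$, then $\alpha_i\in\mathbb K[y_1,y_2]$ is coprime to $P_p$, and
$$
[\theta,\alpha_i]=P_p\sum_{j,s}z^s\,[\eta_{j,s},\alpha_i]\,\partial_z^{\,m-j}.
$$
By Lemma 2(b), applied in three and in two variables, $\theta\in D$ exactly when every $\eta_{j,s}$ lies in $D^{(j)}(\mathcal A_p)$. ∎
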